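\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\reals}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\GP}{\operatorname{GP}}
\newcommand{\ad}{\operatorname{ad}_\theta}
\newcommand{\id}{\mathrm{id}}
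\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Efficient estimation of multivariate generalized Pareto distributions]{Multivariate generalized Pareto distributions on general exceedance regions: information, tangent spaces, and efficient estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under each of the usual definitions of a multivariate threshold exceedance, the limit law consists of an arbitrary spectral distribution and a finite-dimensional normalization, such as a vector of scale and shape parameters or an exponent matrix. We find the exact local asymptotic minimax risk for estimating the normalization and probabilities under the limit law, and we attain it with an estimator that only requires solving linear equations. The result holds in any dimension, on any region that the normalization maps into itself, and at every law for which the normalization is identified. No density or moment condition is needed, and the shape parameters are unrestricted. We also give the efficient information in closed form and obtain efficient extrapolation beyond the range of the data.
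\end{abstract}

\maketitle

\section{Introduction}

For excesses of one variable over a high threshold, it is well understood how accurately the tail can be estimated. The limit model is the two-parameter generalized Pareto (GP) family. The maximum likelihood estimator based on $k$ excesses is asymptotically normal at rate $\sqrt{k}$ when the shape parameter exceeds $-1/2$ \citep{smith1987,drees2004}, and local asymptotic normality supplies lower bounds \citep{falk1995,drees2001}.

\citet{rsw2018} name two obstacles to such a theory in higher dimensions: an exceedance can be defined in many ways, and every definition produces an infinite-dimensional model. Like \citet{rootzen2006}, they ask that at least one component be large. One may ask instead that all components be large \citep{ledford1997}, or a designated one \citep{heffernan2007}, or a risk functional \citep{dombry2015}. A third obstacle appears in their Section~9, where stability under linear maps is proved for equal shape parameters only. With unequal shapes, linear maps lead to normalization by matrices \citep{meerschaert2001,balkema2007}.

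In all these models a law has two parts. A spectral distribution describes where events enter the exceedance region, and a finite-dimensional normalization describes how they scale. Extrapolation rests on the second part. Existing methods either take the spectral distribution to be parametric \citep{fondeville2018,kiriliouk2019}, or estimate the normalization one margin at a time and the remainder empirically \citep{dehaan1999,drees2015}. Improvements have been obtained from moment constraints \citep{einmahl2009} and by pooling marginal estimators \citep{daouia2024}. For matrix normalizations, \citet{meerschaert1999} estimate the real parts of the eigenvalues from the sample covariance matrix. Outside extreme-value theory, \citet{medovikov2024} study efficient estimation of marginal parameters under an unknown copula. We know of no published efficiency theory for multivariate exceedances in which both parts of the law are unknown.

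This paper provides one, for all the definitions above at once. The main result, Theorem~\ref{thm:main}, gives the exact local minimax risk and an explicit estimator attaining it. Apart from identifiability of the normalization, nothing is assumed about the spectral distribution. It may be smooth, discrete or otherwise singular, and the estimator need not know which. This generality is needed: for a typical spectral distribution, in the sense of Baire category, the information is infinite in all directions but one.

We encode the normalization as a vector field. Threshold stability then becomes a Stein identity that is \emph{linear} in the unknown parameters. Estimation from Stein identities is a known idea \citep{barp2019,ebner2023}, and so is the recovery of symmetries from linear equations in their generators \citep{otto2023}. Our estimator is a regularized generalized method of moments in the sense of \citet{hansen1982} and \citet{carrasco2000}, with the correction of \citet{brown1998} for expectations. For finitely many moment conditions, the matching lower bound is due to \citet{chamberlain1987}. Here there are infinitely many, and they confine the law to a set that has no densities in common and moves with the parameter. The key step is to show that every first-order solution of the Stein identity is the score of a path of exact GP laws.

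Section~\ref{sec:basics} sets up the model. The information is computed in Section~\ref{sec:info} and the tangent space in Section~\ref{sec:tangent}. Section~\ref{sec:est} contains the estimator and the main theorem. We then treat componentwise normalization (Section~\ref{sec:margins}), linear combinations with unequal shapes (Section~\ref{sec:lin}) and extrapolation (Section~\ref{sec:extra}). The proofs are collected in Appendix~\ref{app:proofs}.

\subsection*{Notation.}
We write $Pf=\int f\,\diff P$, $P[f;A]=\int_A f\,\diff P$ and $\|f\|_P^2=Pf^2$. The Hellinger distance between finite measures is $d_H(P,Q)=\|\sqrt{\diff P}-\sqrt{\diff Q}\|$. For a vector field $h$, we let $D_hf=h\cdot\nabla f$. The bracket $\ad h=[\theta,h]$ is defined by $D_{[\theta,h]}=D_\theta D_h-D_hD_\theta$. For affine fields $\theta(x)=\sigma+\Gamma x$ and $h(x)=b+Bx$,
\begin{equation}
\label{eq:bracket}
  [\theta,h](x)=(B\sigma-\Gamma b)+(B\Gamma-\Gamma B)x .
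\end{equation}
Products of vectors and inequalities between them are componentwise. The variable $N$ is standard normal, and $N(0,0)$ is the point mass at zero.

\section{Basics}
\label{sec:basics}

Let $\XX$ be a smooth second countable manifold, whose components may differ in dimension. Let $\fg$ be a finite-dimensional Lie algebra of complete smooth vector fields on $\XX$. The reader may think of affine fields on $\reals^d$ throughout. The flow of $\theta\in\fg$ is denoted by $\varphi^\theta_t$, or simply $\varphi_t$. Fix an open set $O\subset\XX$, the \emph{exceedance region}, and call $\theta$ \emph{admissible} if $\varphi_t(O)\subset O$ for all $t\ge0$.

\begin{definition}
For admissible $\theta$, the class $\GP(O,\theta)$ consists of the probability measures $P$ on $O$ that are threshold stable with \emph{generator} $\theta$:
\begin{equation}
\label{eq:stable}
  P(\varphi_tA)=e^{-t}P(A),\qquad t\ge0,\quad A\subset O\text{ Borel}.
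\end{equation}
\end{definition}

Such laws are restrictions of what \citet{balkema2007} call excess measures. Let $L$ be a linear subspace of $\fg$, equipped with an inner product, and let $\Theta$ be an open subset of $L$ consisting of admissible fields. The statistical model is
\[
  \cM=\bigcup_{\theta\in\Theta}\GP(O,\theta).
\]
The main instances are the following.
\begin{enumerate}[(a)]
\item \emph{At least one large component.} Let $\XX=[-\infty,\infty)^d$, regarded as the disjoint union of its $2^d$ faces, and $O=\{x\not\le0\}$. The fields are $\theta(x)=\sigma+\gamma x$ with $\sigma,\gamma\in\reals^d$, acting on the finite coordinates, and $\Theta=\{\sigma>0\}$.
\item \emph{All components large.} Take the same fields on $O=(0,\infty)^d$.
\item \emph{One large linear combination.} Let $O=\{x\in\reals^d:x_1>0\}$. Take the affine fields whose first component is $\sigma_1+\gamma_1x_1$, and $\Theta=\{\sigma_1>0\}$.
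\item \emph{Large norm.} Let $O=\{x\in\reals^d:|x|>1\}$. Take all affine fields $\sigma+\Gamma x$, and let $\Theta$ consist of those with $x\cdot\theta(x)>0$ on the unit sphere. The matrix $\Gamma$ is the exponent in operator regular variation.
\end{enumerate}
Linear restrictions, such as a common shape parameter, are imposed through the choice of $L$.

Let $\Sigma=\{s\notin O:\varphi_t(s)\in O\text{ for all }t>0\}$ and $\cF=C_c^\infty(O)$. The equivalence of (i) and (ii) below is the familiar spectral representation.

\begin{proposition}
\label{prop:stein}
For admissible $\theta$ and a probability measure $P$ on $O$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $P\in\GP(O,\theta)$;
\item $P=\law\{\varphi_E(S)\}$, where $S$ takes values in $\Sigma$ and $E$ is unit exponential and independent of $S$;
\item $P$ satisfies the Stein identity
\begin{equation}
\label{eq:stein}
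  Pf=PD_\theta f,\qquad f\in\cF.
\end{equation}
\end{enumerate}
\end{proposition}

In case (a), let $\eta_j=-\sigma_j/\gamma_j$ if $\gamma_j>0$ and $\eta_j=-\infty$ otherwise. By (ii), the distributions of \citet[Section~4]{rsw2018} are the members of $\GP(O,\theta)$ that live on $\{x\ge\eta\}$ and have $\pi_j=P(x_j>0)>0$ for all $j$. For them, \eqref{eq:stein} reads
\[
  \expec f(X)=\sum_{j=1}^d\expec[(\sigma_j+\gamma_jX_j)\,\partial_jf(X)].
\]

\section{Information}
\label{sec:info}

Fix $P\in\GP(O,\theta)$. For $h\in\fg$, define
\begin{equation}
\label{eq:I}
  I(h)=\sup_{f\in\cF}\bigl\{2PD_hf-\|D_\theta f\|_P^2\bigr\}\in[0,\infty].
\end{equation}
This will turn out to be the efficient information for the generator in direction $h$. The form of the definition follows that of Fisher information in \citet[Section~4.4]{huber1981}. Since $I(h)^{1/2}=\sup\{PD_hf:\|D_\theta f\|_P\le1\}$, the sets
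\[
  \fm=\{h\in\fg:I(h)<\infty\},\qquad
  \fn=\{h\in\fg:PD_hf=0\text{ for all }f\in\cF\}
\]
are linear spaces, and $I^{1/2}$ is a norm on $\fm/\fn$. By \eqref{eq:stein}, the generators of $P$ are the admissible elements of $\theta+\fn$. We therefore call $P\in\cM$ \emph{identified} if $\fn\cap L=\{0\}$.

A probability measure $Q$ on $O$ is \emph{differentiable along} $h$ if there is $r_h\in L^2(Q)$ such that
\begin{equation}
\label{eq:r}
  QD_hf=Q[r_hf],\qquad f\in\cF.
\end{equation}
Singular measures can have this property. If $Q$ has a positive, locally Lipschitz density $q$, it means that $r_h=-\operatorname{div}(qh)/q$ is square integrable. The Stein identity says that $r_\theta=1$.

\begin{theorem}
\label{thm:info}
Let $P\in\GP(O,\theta)$.
\begin{enumerate}[\upshape(i)]
\item We have $h\in\fm$ if and only if $P$ is differentiable along $h$.
\item The spaces $\fm$ and $\fn$ are invariant under $\ad$, and the eigenvalues of $\ad$ on $\fm/\fn$ have real parts less than $1/2$.
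\item The information is determined by
\begin{equation}
\label{eq:formula}
  I(h-[\theta,h])=\|r_h\|_P^2,\qquad h\in\fm.
\end{equation}
\end{enumerate}
\end{theorem}

The right-hand side of \eqref{eq:formula} is the ordinary Fisher information in a Poisson process on $O$ whose intensity is a \emph{known} measure transported along $h$. Thus a linear change of parameter turns the semiparametric calculation into a parametric one, and no projection has to be computed.

In one dimension, the eigenvalues of $\ad$ are $0$ and $-\gamma$. Part (ii) is therefore the general form of the classical condition $\gamma>-1/2$.

\section{Tangent spaces}
\label{sec:tangent}

The first result is a quantitative von Mises condition. A law that nearly satisfies the Stein identity is close to an exact GP law, with a constant that depends on neither the dimension nor the region.

\begin{lemma}
\label{lem:key}
Let $\theta$ be admissible and let $Q$ be differentiable along $\theta$, with $\|r_\theta-1\|_Q<1$. Then there is $P\in\GP(O,\theta)$ such that
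\[
  d_H(P,Q)\le2\,\|r_\theta-1\|_Q .
\]
\end{lemma}

Now let $P\in\GP(O,\theta)$ with $\theta\in\Theta$, and put $\cA f=f-D_\theta f$. A path $(P_\eps)$ through $P$ has \emph{score} $s\in L^2(P)$ if $\|\sqrt{\diff P_\eps}-(1+\eps s/2)\sqrt{\diff P}\|=o(\eps)$ as $\eps\to0$. If $P_\eps$ has generator $\theta+\eps h$, differentiation of \eqref{eq:stein} gives
\begin{equation}
\label{eq:tangent}
  Ps=0,\qquad P[s\,\cA f]=PD_hf\quad\text{for all }f\in\cF.
\end{equation}
Let $\cT$ be the linear space of all $s\in L^2(P)$ that satisfy \eqref{eq:tangent} for some $h\in L$. The next theorem says that there is no further constraint, however singular $P$ may be.

\begin{theorem}
\label{thm:tangent}
If $s\in L^2(P)$ and $h\in L$ satisfy \eqref{eq:tangent}, then there is a path $P_\eps\in\GP(O,\theta+\eps h)$ through $P$ with score $s$. If $P$ is identified, then $\cT$ is exactly the set of scores of paths in $\cM$ through $P$.
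\end{theorem}

We wish to estimate
\begin{equation}
\label{eq:psi}
  \psi(P)=\langle c,\theta\rangle+Pg,
\end{equation}
where $c\in L$ and $g:O\to\reals$ is bounded and measurable. This covers the coordinates of the generator, the probability of any Borel set, and linear combinations of these. Let
\[
  \cF_c=\{f\in\cF:PD_hf=\langle c,h\rangle\text{ for all }h\in L\},
\]
which is nonempty if $P$ is identified.

\begin{proposition}
\label{prop:bound}
At an identified $P\in\cM$, the functional $\psi$ is differentiable along every path that has a score. Its efficient influence function has variance
\begin{equation}
\label{eq:v}
  v=\inf_{f\in\cF_c}\operatorname{Var}_P(g+f-D_\theta f).
\end{equation}
If $g=0$, then
\begin{equation}
\label{eq:dual}
  v=\sup_{h\in L}\{2\langle c,h\rangle-I(h)\}\ \ge\ \langle c,\theta\rangle^2 .
\end{equation}
\end{proposition}

The floor $\langle c,\theta\rangle^2$ is the variance of Hill's estimator when $\theta$ is known up to a scalar multiple. Typically it is attained, so that everything about $\theta$ except this multiple can be estimated with error $o_p(k^{-1/2})$.

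\begin{proposition}
\label{prop:generic}
Let $\theta\in\Theta$ and $\Sigma\ne\varnothing$. Suppose that the only fields in $L$ that are parallel to $\theta$ at all points $\varphi_t(s)$, $s\in\Sigma$, $t>0$, are the multiples of $\theta$. This holds in cases {\upshape(a)} and {\upshape(d)} when $d\ge2$. Then the laws with $\fm\cap L=\reals\theta$ form a dense $G_\delta$ subset of $\GP(O,\theta)$ in the weak topology. They are identified, and they satisfy $v=\langle c,\theta\rangle^2$ for every $c$ when $g=0$.
\end{proposition}

\section{Efficient estimation}
\label{sec:est}

Equip $\cF$ with the separable norm $\|f\|_*=\|f\|_\infty+\sup_{h\in L,|h|\le1}\|D_hf\|_\infty$. Choose $e_1,e_2,\ldots\in\cF$ with dense linear span, scaled so that $\sum_i\|e_i\|_*^2<\infty$. Put
\[
  \Phi(x)=(e_i(x))_{i\ge1}\in\ell^2,\qquad \Psi(x)h=(D_he_i(x))_{i\ge1}\in\ell^2,\quad h\in L.
\]
The Stein identity becomes $P[\Phi-\Psi\theta]=0$, and $P$ is identified if and only if the linear map $P\Psi:L\to\ell^2$ is injective.

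Let $\PP_k$ be the empirical measure of exceedances $X_1,\ldots,X_k$ and let $\lambda_k\in(0,1]$. With $G=\PP_k\Psi$, first compute
\[
  \tilde\theta=(G^*G)^{-1}G^*\PP_k\Phi,\qquad R=\Phi-\Psi\tilde\theta,\qquad
  \Omega=\PP_k(R\otimes R)+\lambda_k\,\id,\qquad b=\PP_k[(g-\PP_kg)R].
\]
The estimators are
\begin{align}
\label{eq:thetahat}
  \hat\theta_k&=(G^*\Omega^{-1}G)^{-1}G^*\Omega^{-1}\PP_k\Phi,\\
\label{eq:psihat}
  \hat\psi_k&=\langle c,\hat\theta_k\rangle+\PP_kg-\bigl\langle b,\Omega^{-1}(\PP_k\Phi-G\hat\theta_k)\bigr\rangle .
\end{align}
They are set to zero if $G$ is not injective. Only inner products among the $\Phi(X_i)$ and the columns of the $\Psi(X_i)$ enter, so the linear systems to be solved are finite.

To measure departures from the limit model, let $W=(1,g,\Phi,\Psi)$, a bounded function with values in a Hilbert space, and put
\[
  \Delta(Q,Q')=\|Q(W\otimes W)-Q'(W\otimes W)\|_{\mathrm{HS}} .
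\]
Up to a constant, $\Delta$ is bounded by the total variation distance and hence by $d_H$. On $\reals^d$, the $e_i$ can be scaled so that $\Phi$ and $\Psi$ are Lipschitz. If $g$ is Lipschitz too, $\Delta$ is then at most a constant times the bounded Lipschitz distance, which metrizes weak convergence.

\begin{theorem}
\label{thm:main}
Let $P\in\cM$ be identified, let $v$ be given by \eqref{eq:v}, and let $\lambda_k\to0$ with $k\lambda_k^3\to\infty$.
\begin{enumerate}[\upshape(i)]
\item Let $P_k\in\cM$ satisfy $\Delta(P_k,P)\to0$. Let $X_1,\ldots,X_k$ be independent with a common law $Q_k$ on $O$ such that $\Delta(Q_k,P_k)=o(\sqrt{\lambda_k/k})$. Then $\sqrt{k}\{\hat\psi_k-\psi(P_k)\}$ is tight, and its limit points are laws $N(0,v')$ with $v'\le v$. If $\Delta(P_k,P)=O(k^{-1/2})$, then
\[
  \sqrt{k}\,\{\hat\psi_k-\psi(P_k)\}\dto N(0,v).
\]
\item Let $w:[0,\infty)\to[0,\infty)$ be bounded, continuous and nondecreasing. Every sequence of estimators $T_k$ satisfies
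\[
  \lim_{\delta\downarrow0}\,\liminf_{k\to\infty}\ \sup_{P'\in\cM:\,d_H(P',P)<\delta}
  \expec_{P'}\,w\bigl(\sqrt{k}\,|T_k-\psi(P')|\bigr)\ \ge\ \expec\,w(\sqrt{v}\,|N|).
\]
For $T_k=\hat\psi_k$ equality holds, also with $\limsup$ in place of $\liminf$ and $\Delta$ in place of $d_H$.
\item The limit law of any estimator that is regular at $P$ is the convolution of $N(0,v)$ with a probability measure.
\end{enumerate}
\end{theorem}

As $\hat\psi_k$ is linear in $(c,g)$, the Cram\'er--Wold device yields joint asymptotic normality of $\hat\theta_k$ and any finite number of estimated probabilities. Part (i) also covers data that are only in the domain of attraction of $P$.

\begin{corollary}
\label{cor:doa}
Let $Y,Y_1,Y_2,\ldots$ be independent and identically distributed, and let $\alpha_n$ be nonrandom normalizing maps with $k_n=n\Pr\{\alpha_n(Y)\in O\}\to\infty$. Suppose that, for an identified $P\in\cM$,
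\[
  \Delta\bigl(\law\{\alpha_n(Y)\mid\alpha_n(Y)\in O\},P\bigr)=o\{(k_n\log k_n)^{-1/2}\}.
\]
Compute $\hat\psi$ from those $\alpha_n(Y_i)$, $i\le n$, that fall in $O$, with $\lambda_k=1/\log k$. Then $\sqrt{k_n}\{\hat\psi-\psi(P)\}\dto N(0,v)$.
\end{corollary}

\begin{remark}[Laws that are not identified]
An elliptical tail has a continuous group of symmetries, so that $\fn\ne\{0\}$ in case (d). One remedy is to choose $L$ with $L\cap\fn=\{0\}$, as in Example~\ref{ex:sphere}. Alternatively, minimize $|\PP_k\Phi-G\vartheta|$ over $\vartheta$ in a compact subset of $L$ containing $\theta$. Comparison with $\vartheta=\theta$ shows that the minimizer satisfies $|P\Psi(\vartheta-\theta)|=O\{\Delta(\PP_k,P)\}$. It is thus within $O_p(k^{-1/2})$ of $\theta+\fn$. We make no efficiency claim in this case.
\end{remark}

\begin{remark}[Scope]
The theory is a first-order one for independent, fully observed exceedances, with a bias that is small compared with the standard error. Censored observations and data-driven thresholds are not treated.
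\end{remark}

\section{Margins}
\label{sec:margins}

Consider case (a), with $L=\fg$. The model $\cM$ does not impose the lower endpoints $\eta_j$. They arise in the limit theorem from truncating the data at a level that depends on the unknown parameters. If no shape parameter vanishes, imposing them changes nothing.

\begin{proposition}
\label{prop:margins}
In case {\upshape(a)}, let $P\in\GP(O,\theta)$ have $\pi_j>0$ for all $j$.
\begin{enumerate}[\upshape(i)]
\item The law $P$ is identified. The efficient variance for $\gamma_j$ is
\begin{equation}
\label{eq:vgamma}
  v(\gamma_j)=\sup\bigl\{2B_j-\|r_h\|_P^2:\ h(x)=(b_i+B_ix_i)_{i=1}^d\in\fm\bigr\}\ \ge\ \gamma_j^2 .
\end{equation}
If $\gamma_j\le-1/2$, the efficient variance for the upper endpoint $-\sigma_j/\gamma_j$ is zero.
\item If $P$ lives on $\{x\ge\eta\}$ and all $\gamma_j$ are nonzero, Theorem~\ref{thm:main} remains true, with the same $v$, when $\cM$ is replaced by the family of \citet{rsw2018}.
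\end{enumerate}
\end{proposition}

By \eqref{eq:vgamma}, estimating a \emph{shape} parameter under unknown dependence is exactly as hard as estimating a \emph{log-scale} parameter in the location--scale family generated by a known exponent measure. For comparison, maximum likelihood applied to margin $j$ alone has variance $(1+\gamma_j)^2/\pi_j$ when $\gamma_j>-1/2$. By Proposition~\ref{prop:generic}, the efficient variance is typically $\gamma_j^2$.

\begin{example}
Let $X=E+T-\max(T)$, where $-T_1,\ldots,-T_d$ are exponential with rate $\beta$, independent of each other and of $E$. Then $\sigma=1$ and $\gamma=0$, and the density is proportional to $e^{-V(x)}$ with
\[
  V(x)=\max(x)+\beta\sum_{j=1}^d\{\max(x)-x_j\}.
\]
The variable $V(X)$ has the gamma distribution with shape $d$. For $h(x)=(b+Bx_j)_{j=1}^d$ with scalars $b$ and $B$, we find $r_h=b+B(V-d)$ and so $\|r_h\|_P^2=b^2+dB^2$. Consider the mean shape $d^{-1}\sum_j\gamma_j$. By symmetry and concavity, only such $h$ matter in \eqref{eq:dual}, and \eqref{eq:formula} gives the efficient variance $1/d$. This holds for every $\beta$, although the $d$ components become nearly identical as $\beta\to\infty$. The additional information comes from the way in which their spread varies with the size of the event.
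\end{example}

\section{Linear combinations}
\label{sec:lin}

Let $X$ be a GP vector in the sense of \citet{rsw2018}, with positive shape parameters. Suppose that we observe $Y=m+AX$, where the vector $m$ and the invertible matrix $A$ are unknown. Put
\[
  \theta(y)=\Gamma(y-y_0),\qquad \Gamma=A\operatorname{diag}(\gamma)A^{-1},\qquad y_0=m+A\eta .
\]
Let $O$ be the exterior of an ellipsoid that contains $m+A[\eta,0]$ and on whose boundary $\theta$ points outward. Then $\law(Y\mid Y\in O)\in\GP(O,\theta)$, which is case (d) after a change of coordinates. For a typical $A$, every margin of $Y$ has shape parameter $\max_j\gamma_j$ in its heavier tail, so that marginal analyses do not recover $\Gamma$.

\begin{proposition}
\label{prop:lin}
In case {\upshape(d)}, let $\theta(y)=\Gamma(y-y_0)$ with $\Gamma=A\operatorname{diag}(\gamma)A^{-1}$ and distinct positive $\gamma_1,\ldots,\gamma_d$. Let $P\in\GP(O,\theta)$ be such that no coordinate of $A^{-1}(y-y_0)$ vanishes almost surely. Then $\fn=\{0\}$. Hence the eigenvalues and eigenvectors of the matrix part $\hat\Gamma_k$ of $\hat\theta_k$ are asymptotically normal and efficient for the $\gamma_j$ and for the directions of the columns of $A$. If $\gamma_j-\gamma_i\ge1/2$, entry $(i,j)$ of $A^{-1}(\hat\Gamma_k-\Gamma)A$ is $o_p(k^{-1/2})$.
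\end{proposition}

The components of $X$ are thus separated without any independence assumption. Theorem~\ref{thm:main} applies equally to identified exponents with complex eigenvalues or Jordan blocks.

\begin{example}
\label{ex:sphere}
Let $P$ have density proportional to $|x|^{-d-\alpha}$ on $\{|x|>1\}$, the limit for the multivariate $t$ distribution, and put $\gamma=1/\alpha$. Then $\theta(x)=\gamma x$. Take $L=\{b+Bx:B\text{ symmetric}\}$ and write $B=\beta\,\id+B_0$ with $\operatorname{tr}B_0=0$. We have $r_h=(d+\alpha)\,x\cdot h(x)/|x|^2-\operatorname{tr}B$ and $h-[\theta,h]=(1+\gamma)b+Bx$. By \eqref{eq:formula},
\[
  I(b+Bx)=\frac{(d+\alpha)^2\,|b|^2}{d(1+\gamma)^2(1+2\gamma)}+\alpha^2\beta^2+\frac{2(d+\alpha)^2}{d(d+2)}\operatorname{tr}(B_0^2).
\]
The efficient variance for a diagonal entry of $\Gamma$ is $\gamma^2+(d-1)(d+2)/\{2(d+\alpha)^2\}$, which is bounded in $d$.
\end{example}

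\section{Extrapolation}
\label{sec:extra}

The probability of a set that contains no data is estimated by pulling the set back along the estimated flow, as in \citet{dehaan1999}. With $\hat\theta_k$ as the generator, this procedure is efficient.

Let $\fg$ be one of the algebras of affine fields in (a)--(d), acting on $\XX=\reals^d$, and let $P\in\cM$ be identified. Let $A$ be a polyhedron with $P(A)>0$ such that $(\id+h)A\subset O$ for all small $h\in\fg$. Assume that $h\mapsto\log P\{(\id+h)A\}$ is differentiable at $0$, with differential $\kappa$. For $t_k\to\infty$, put
\[
  A_k=\varphi_{t_k}A,\qquad
  \hat p_k=e^{-t_k}\,\PP_k\bigl(\varphi^{\hat\theta_k}_{-t_k}A_k\bigr),\qquad
  m_k=\int_0^{t_k}\bigl\|e^{t\ad}|_L\bigr\|\,\diff t .
\]
Define $c_k\in L$ by $\langle c_k,h\rangle=m_k^{-1}\int_0^{t_k}\kappa(e^{t\ad}h)\,\diff t$. This sequence is bounded.

\begin{corollary}
\label{cor:extra}
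Let $\lambda_k$ and $w$ be as in Theorem~\ref{thm:main}. Suppose that $m_k=o(\sqrt{k})$ and $c_k\to c$, and let $v$ be given by \eqref{eq:dual}. Under any sequence $P_k\in\cM$ with $d_H(P_k,P)=O(k^{-1/2})$,
\[
  \frac{\sqrt{k}}{m_k}\,\log\frac{\hat p_k}{P_k(A_k)}\dto N(0,v).
\]
Every sequence of estimators $T_k$ satisfies
\[
  \sup_{C>0}\,\liminf_{k\to\infty}\ \sup_{P'\in\cM:\,d_H(P',P)\le C/\sqrt{k}}
  \expec_{P'}\,w\Bigl(\frac{\sqrt{k}}{m_k}\,|T_k-\log P'(A_k)|\Bigr)\ \ge\ \expec\,w(\sqrt{v}\,|N|).
\]
\end{corollary}

In case (a), with $\gamma_*=\min_j\gamma_j$, the factor $m_k$ has order $t_k$, $t_k^2$ or $e^{-\gamma_*t_k}$ according as $\gamma_*$ is positive, zero or negative. These are the orders known from univariate extrapolation.

\appendix

\section{Proofs}
\label{app:proofs}

When $\theta$ is fixed, we write $D=D_\theta$. For $t\ge0$ and $f\in\cF$, let $f_t=f\circ\varphi_{-t}$. Admissibility gives $f_t\in\cF$, and $\partial_tf_t=-Df_t=-(Df)_t$.

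For $x\in O$, let $\tau(x)=\sup\{t\ge0:\varphi_{-t}(x)\in O\}\in(0,\infty]$. Then $\{\tau>t\}=\varphi_tO$, and the set $O_\infty=\{\tau=\infty\}$ is invariant under the flow. The map $(s,t)\mapsto\varphi_t(s)$ is a Borel isomorphism from $\Sigma\times(0,\infty)$ onto $O\setminus O_\infty$, with inverse $x\mapsto(\varphi_{-\tau(x)}(x),\tau(x))$. We identify these two sets. The flow then acts by translation in $t$.

\subsection*{Proofs for Section~\ref{sec:basics}}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Under (i), we have $P(O_\infty)=0$ and $P\{B\times(t,\infty)\}=e^{-t}P\{B\times(0,\infty)\}$ for Borel $B\subset\Sigma$. This is (ii). The converse is the lack of memory of $E$. Next, (i) holds if and only if $t\mapsto e^tPf_t$ is constant for each $f\in\cF$. The derivative of this function is $e^tP[f_t-Df_t]$, so that (i) is equivalent to (iii).
\end{proof}

Let $P\in\GP(O,\theta)$ and put $U_tu=u\circ\varphi_t$. By \eqref{eq:stable}, for $u\in L^2(P)$ and $f\in\cF$,
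\begin{equation}
\label{eq:shift}
  P[uf_t]=e^{-t}P[(U_tu)f],\qquad \|U_tu\|_P^2=e^tP[u^2;\tau>t].
\end{equation}
In particular, $\|U_tu\|_P=o(e^{t/2})$ as $t\to\infty$. The Stein identity for $f^2$ gives $Pf^2=2P[fDf]$, and hence
\begin{equation}
\label{eq:hardy}
  \|f\|_P\le2\|Df\|_P,\qquad \|\cA f\|_P=\|Df\|_P .
\end{equation}

\subsection*{Proofs for Section~\ref{sec:info}}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
Write $h^t=e^{t\ad}h$. This is the pull-back of $h$ by $\varphi_t$, which means that $(D_{h^t}f)_t=D_hf_t$.

Let $h\in\fm$. By the Riesz representation theorem there is $\rho\in L^2(P)$ with $\|\rho\|_P^2=I(h)$ and $PD_hf=P[\rho Df]$ for all $f\in\cF$. For $t\ge0$, equation \eqref{eq:shift} yields
\begin{equation}
\label{eq:pull}
  e^{-t}PD_{h^t}f=PD_hf_t=P[\rho Df_t]=e^{-t}P[(U_t\rho)Df].
\end{equation}
Therefore $I(h^t)\le\|U_t\rho\|_P^2=o(e^t)$. It follows that $\fm$ and $\fn$ are invariant under $e^{t\ad}$ for $t\ge0$, and so under $\ad$. Moreover, every orbit of $e^{t\ad}$ in $\fm/\fn$ has norm $o(e^{t/2})$. This proves (ii).

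Put $\bar h_T=\int_0^Te^{-t}h^t\,\diff t$. Integrating \eqref{eq:pull} and using $Df_t=-\partial_tf_t$, we get
\[
  PD_{\bar h_T}f=P[\rho(f-f_T)]=P[(\rho-e^{-T}U_T\rho)f].
\]
Thus $P$ is differentiable along $\bar h_T$, with
\begin{equation}
\label{eq:rbar}
  r_{\bar h_T}=\rho-e^{-T}U_T\rho .
\end{equation}
The linear map $h\mapsto\bar h_T/T$ on $\fm$ tends to the identity as $T\downarrow0$, so it is onto for small $T$. Hence $P$ is differentiable along every element of $\fm$. Conversely, \eqref{eq:r} and \eqref{eq:hardy} give $I(h)\le4\|r_h\|_P^2$. This proves (i).

Finally, let $h=h_0-[\theta,h_0]$ with $h_0\in\fm$. Then $\bar h_T=h_0-e^{-T}h_0^T$, which tends to $h_0$ in $\fm/\fn$ as $T\to\infty$. The map $h\mapsto r_h$ is linear on the finite-dimensional space $\fm/\fn$, hence continuous. Letting $T\to\infty$ in \eqref{eq:rbar} gives $r_{h_0}=\rho$, which is (iii).
\end{proof}

\subsection*{Proofs for Section~\ref{sec:tangent}}

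\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $r=r_\theta$. For $f\in\cF$, we have $\partial_tQf_t=-Q[rf_t]$, so that $Qf-Qf_t=\int_0^tQ[rf_u]\,\diff u$. Both sides are integrals of $f$ against finite signed measures on $O$. These measures must agree:
\begin{equation}
\label{eq:balance}
  Q(A)-Q(\varphi_tA)=\int_0^tQ[r;\varphi_uA]\,\diff u,\qquad A\subset O\text{ Borel}.
\end{equation}
For $A=O_\infty$ this gives $Q[r;O_\infty]=0$. Then $Q(O_\infty)=Q[1-r;O_\infty]$, and by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:Oinf}
  Q(O_\infty)\le Q[(1-r)^2;O_\infty].
\end{equation}

On $\Sigma\times(0,\infty)$, disintegrate $Q$ as $\nu(\diff s)\,Q_s(\diff t)$. Apply \eqref{eq:balance} to $A=B\times(0,\infty)$ for all Borel $B$ and rational $t$. For $\nu$-almost every $s$, we obtain
\[
  Q_s\{(0,t]\}=\int_0^tq_s(u)\,\diff u,\qquad q_s(u)=\int_{(u,\infty)}r(s,\cdot)\,\diff Q_s .
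\]
So $q_s$ is a density of $Q_s$. Consequently it is absolutely continuous and nonnegative, with $q_s'=-rq_s$. Put $y_s=\sqrt{q_s}$. For $\delta>0$, the derivative of $\sqrt{q_s+\delta}$ is dominated by $|r|y_s$, which is square integrable for almost every $s$. Letting $\delta\downarrow0$ shows that $y_s$ is locally absolutely continuous, with $y_s'=-ry_s/2$. Solving $y_s'+y_s/2=(1-r)y_s/2$ gives
\[
  y_s(t)-y_s(0)e^{-t/2}=\int_0^t\tfrac12e^{-(t-u)/2}\,\{1-r(s,u)\}\,y_s(u)\,\diff u .
\]
The convolution kernel has integral one. By Young's inequality,
\[
  \int_0^\infty\{y_s(t)-y_s(0)e^{-t/2}\}^2\,\diff t\le\int\{1-r(s,\cdot)\}^2\,\diff Q_s .
\]
Let $\mu(\diff s,\diff t)=q_s(0)\,\nu(\diff s)\,e^{-t}\diff t$. Integrating over $s$ and adding \eqref{eq:Oinf}, we find $d_H(\mu,Q)\le\|1-r\|_Q<1$. In particular $0<\mu(O)<\infty$. The law $P=\mu/\mu(O)$ belongs to $\GP(O,\theta)$, and $d_H(P,\mu)=|1-\sqrt{\mu(O)}|\le d_H(\mu,Q)$. The triangle inequality completes the proof.
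\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
By \eqref{eq:tangent} and \eqref{eq:hardy}, we have $|PD_hf|\le\|s\|_P\|Df\|_P$, so that $h\in\fm$. By Theorem~\ref{thm:info}, $P$ is differentiable along $h$. Write $r=r_h$. Then $P[s\,\cA f]=P[rf]$ for $f\in\cF$.

\emph{Step 1: approximation of $s$.} By \eqref{eq:shift},
\[
  \partial_tP[(U_ts)f]=\partial_t\bigl(e^tP[sf_t]\bigr)=e^tP[s\,\cA f_t]=e^tP[rf_t]=P[(U_tr)f].
\]
The operators $U_t$ have norm at most $e^{t/2}$ on $L^2(P)$. They form a strongly continuous semigroup, because they do so on the dense subspace of restrictions of functions in $C_c^\infty(\XX)$. As $\cF$ is dense in $L^2(P)$, the display gives $U_ts-s=\int_0^tU_ur\,\diff u$. Thus $s$ lies in the domain of the infinitesimal generator of $(U_t)$, which maps it to $r$. On $C_c^\infty(\XX)$ this generator equals $D$. A dense subspace of the domain that is invariant under the semigroup is a core \citep[Proposition~II.1.7]{engel2000}. Hence, for every $\delta>0$, there is $u\in C_c^\infty(\XX)$ with
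\[
  \|u-s\|_P<\delta,\qquad\|Du-r\|_P<\delta .
\]

\emph{Step 2: an approximate path.} Fix such a $u$. For small $\eps$, put $Q_\eps=(1+\eps u)P/(1+\eps Pu)$ and $\theta_\eps=\theta+\eps h\in\Theta$. We have $PD_{\theta_\eps}f=P[(1+\eps r)f]$ for $f\in\cF$. Apply this to $(1+\eps u)f$ and use the product rule. It follows that $Q_\eps$ is differentiable along $\theta_\eps$, and that the function in \eqref{eq:r} is
\[
  r^{(\eps)}=1+\eps r-\eps\,\frac{Du+\eps D_hu}{1+\eps u}.
\]
Since $u$, $Du$ and $D_hu$ are bounded, $\|r^{(\eps)}-1\|_{Q_\eps}\le\delta|\eps|+O(\eps^2)$. Further, $\sqrt{\diff Q_\eps/\diff P}=1+\eps(u-Pu)/2+O(\eps^2)$ uniformly, and $\|u-Pu-s\|_P<\delta$ because $Ps=0$.

\emph{Step 3: correction.} Apply Lemma~\ref{lem:key} to $Q_\eps$ and $\theta_\eps$. Together with Step~2, this gives
\[
  \inf_{P'\in\GP(O,\theta_\eps)}\bigl\|\sqrt{\diff P'}-(1+\eps s/2)\sqrt{\diff P}\bigr\|\le\tfrac52\,\delta|\eps|+O(\eps^2).
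\]
The left-hand side does not depend on $\delta$, so it is $o(\eps)$. Any choice of $P_\eps$ within $\eps^2$ of the infimum is a path with score $s$.

Conversely, let $P$ be identified and let $P_\eps\in\GP(O,\theta_\eps)$ be a path in $\cM$ with score $s$. Then $Ps=0$, and $P_\eps u=Pu+\eps P[su]+o(\eps)$ for bounded $u$. Choose $\dim L$ functions $f\in\cF$ for which the linear system $PD_\vartheta f=Pf$ in $\vartheta\in L$ is nonsingular. Since $\theta_\eps$ solves the corresponding system for $P_\eps$, it has a derivative $h$ at $\eps=0$. Differentiating $P_\eps[f-D_{\theta_\eps}f]=0$ gives \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
For $f\in\cF_c$, let $\iota_f=g-Pg+\cA f$. Along a path with score $s$ and direction $h$, the derivative of $\psi$ is $\langle c,h\rangle+P[gs]$. By \eqref{eq:tangent}, this equals $P[\iota_fs]$.

Let $\iota$ be the element of smallest norm in the closure of the affine set $\{\iota_f:f\in\cF_c\}$ in $L^2(P)$. Then $P\iota=0$ and $\|\iota\|_P^2=v$, and $\iota$ also represents the derivative of $\psi$. By minimality, the linear functional $f\mapsto P[\iota\,\cA f]$ vanishes on $\cF_0$, the common kernel of the functionals $f\mapsto PD_hf$, $h\in L$. It is therefore one of these functionals: for some $h_*\in L$,
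\begin{equation}
\label{eq:iota}
  P[\iota\,\cA f]=PD_{h_*}f\quad(f\in\cF),\qquad v=\langle c,h_*\rangle+P[\iota g].
\end{equation}
The second equation follows from the first by letting $\iota_f\to\iota$. So $\iota\in\cT$, and $\iota$ is the efficient influence function.

Let $g=0$. By \eqref{eq:hardy}, $v=\inf_{f\in\cF_c}\|Df\|_P^2$. For $f\in\cF_c$ and $h\in L$, definition \eqref{eq:I} gives $2\langle c,h\rangle-I(h)\le\|Df\|_P^2$, so the supremum in \eqref{eq:dual} is at most $v$. By \eqref{eq:iota} and \eqref{eq:hardy}, we have $\langle c,h_*\rangle=v$ and $I(h_*)\le v$, so it equals $v$. Finally, $\|Df\|_P^2\ge(PDf)^2=\langle c,\theta\rangle^2$ for $f\in\cF_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Suppose that the law of $S$ has an atom at $s$, and let $h\in\fm$. We show that $h$ is parallel to $\theta$ along the orbit of $s$ in $O$. Near a point of that orbit, choose coordinates $(t,y)$ in which $D=\partial_t$ and the orbit segment is $\{y=0\}$. Take $f^\delta=\delta\,\chi(t)\,\zeta(y/\delta)$, where $\chi$ and $\zeta$ are smooth with compact support and $\zeta(y)=y_i$ near $0$. As $\delta\downarrow0$, we have $Df^\delta\to0$ uniformly. Meanwhile $D_hf^\delta$ converges boundedly to $\chi\,D_hy_i$ on $\{y=0\}$ and to zero elsewhere. Since $I(h)<\infty$, it follows that $\int\chi(t)\,(D_hy_i)(t,0)\,e^{-t}\,\diff t=0$ for all $\chi$ and $i$, as claimed.

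Since $L$ has finite dimension, there are finitely many points of $\Sigma$ such that only multiples of $\theta$ are parallel to $\theta$ along all their orbits. Adding small atoms at these points to an arbitrary spectral distribution proves density.

By \eqref{eq:I}, $I(h)$ is jointly lower semicontinuous in $(P,h)$. So its minimum over the unit vectors of $L$ orthogonal to $\theta$ is lower semicontinuous in $P$. The set where this minimum is infinite is a $G_\delta$, and it is the set in question, because $I(\theta)=1$ by \eqref{eq:formula}. On this set $\fn\cap L=\{0\}$, and \eqref{eq:dual} gives $v=\langle c,\theta\rangle^2$.

It remains to check the hypothesis when $d\ge2$. In case (a), the ratios $h_j(x_j)/\theta_j(x_j)$ agree on an open box and so are constant. In case (d), $\Gamma$ is invertible. In the variable $z=\theta(x)$, an affine function $b+Bz$ that is parallel to $z$ on an open set is so everywhere. This forces $b=0$ and $B$ scalar.
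\end{proof}

\subsection*{Proofs for Section~\ref{sec:est}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\lambda=\lambda_k$. For a probability measure $Q$ on $O$, define $G_Q$, $\tilde\theta_Q$, $R_Q$, $\Omega_Q$, $b_Q$ and $\hat\psi(Q)$ as in Section~\ref{sec:est}, with $Q$ in place of $\PP_k$. We work in a $\Delta$-neighbourhood of $P$ in which $G_Q^*G_Q$ is uniformly positive definite. There $G_Q$, $\tilde\theta_Q$, $\Omega_Q$ and $b_Q$ are bounded and Lipschitz with respect to $\Delta$. Every $P'\in\cM$ in this neighbourhood is identified, with generator $\tilde\theta_{P'}$. Constants $C$ do not depend on $\lambda$.

\emph{Step 1: a variational form.} Let $a_Q\in\ell^2$ minimize
\begin{equation}
\label{eq:obj}
  Q\bigl(g-Qg+\langle a,R_Q\rangle\bigr)^2+\lambda|a|^2\qquad\text{subject to }G_Q^*a=c .
\end{equation}
It is characterized by the constraint together with $\Omega_Qa_Q+b_Q=G_Q\xi_Q$ for some $\xi_Q\in L$. Solving these equations and comparing with \eqref{eq:thetahat}--\eqref{eq:psihat} shows that
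\begin{equation}
\label{eq:lin}
  \hat\psi(Q)=Qg+\langle a_Q,Q\Phi\rangle .
\end{equation}
The point $G_Q(G_Q^*G_Q)^{-1}c$ is feasible and bounded. Hence $|a_Q|\le C\lambda^{-1/2}$, and then also $|\xi_Q|\le C\lambda^{-1/2}$.

\emph{Step 2: stability.} We claim that
\begin{equation}
\label{eq:lip}
  |a_{Q'}-a_Q|\le C\lambda^{-3/2}\Delta(Q,Q').
\end{equation}
Put $z=a_{Q'}-a_Q$. Subtracting the equations for $Q$ from those for $Q'$ gives
\[
  \Omega_{Q'}z=G_{Q'}(\xi_{Q'}-\xi_Q)+\epsilon_1,\qquad G_{Q'}^*z=\epsilon_2,
\]
where $|\epsilon_1|+|\epsilon_2|\le C\lambda^{-1/2}\Delta(Q,Q')$. Write $z=z_0+z_1$ with $z_1=G_{Q'}(G_{Q'}^*G_{Q'})^{-1}\epsilon_2$, so that $G_{Q'}^*z_0=0$. Then
\[
  \lambda|z_0|^2\le\langle z_0,\Omega_{Q'}z_0\rangle=\langle z_0,\epsilon_1-\Omega_{Q'}z_1\rangle ,
\]
and \eqref{eq:lip} follows.

\emph{Step 3: expansion.} Let $P'\in\cM$ have generator $\theta'$, and put $\iota_{P'}=g-P'g+\langle a_{P'},R_{P'}\rangle$. We have $\langle c,\theta'\rangle=\langle a_Q,G_Q\theta'\rangle$ and $P'R_{P'}=0$. By \eqref{eq:lin} and \eqref{eq:lip},
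\begin{equation}
\label{eq:expand}
  \hat\psi(Q)-\psi(P')=(Q-P')\bigl(g+\langle a_Q,R_{P'}\rangle\bigr)=Q\iota_{P'}+O\{\lambda^{-3/2}\Delta(Q,P')^2\}.
\end{equation}
Take $Q=\PP_k$ and $P'=P_k$. As $W$ is bounded, $\expec\,\Delta(\PP_k,Q_k)^2\le C/k$. The remainder in \eqref{eq:expand} is therefore $O_p(\lambda^{-3/2}k^{-1})=o_p(k^{-1/2})$.

Let $v_k=P_k\iota_{P_k}^2$. The function $\iota_{P_k}$ is a linear functional of $W$ of norm at most $C\lambda^{-1/2}$. Hence
\[
  |Q_k\iota_{P_k}|\le C\lambda^{-1/2}\Delta(Q_k,P_k)=o(k^{-1/2}),\qquad
  |Q_k\iota_{P_k}^2-v_k|\le C\lambda^{-1}\Delta(Q_k,P_k)=o(1),
\]
and $\|\iota_{P_k}\|_\infty=o(\sqrt{k})$. By the Lindeberg central limit theorem, $\sqrt{k}\{\hat\psi_k-\psi(P_k)\}\dto N(0,v')$ along every subsequence on which $v_k$ has a finite limit $v'$.

\emph{Step 4: the variance.} Fix $\delta>0$ and $f\in\cF_c$ with $\|\iota_f\|_P^2<v+\delta$. Approximate $f$ in the norm $\|\cdot\|_*$ by $\langle a,\Phi\rangle$ with $a\in\ell^2$. Then $G_P^*a-c$ is small. The points
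\[
  a+G_{P_k}(G_{P_k}^*G_{P_k})^{-1}(c-G_{P_k}^*a)
\]
are feasible in \eqref{eq:obj} for $Q=P_k$, and they converge to a point close to $a$. Since $\lambda\to0$, their objective values converge, and the limit is below $v+2\delta$ if the approximation of $f$ is close enough. Hence $\limsup v_k\le v$.

For the reverse inequality, note that the first equation in \eqref{eq:iota} extends by continuity to $f=\langle a_P,\Phi\rangle$. This gives $P[\iota\,\iota_P]=v=\|\iota\|_P^2$, so that $P\iota_P^2\ge v$. If $\Delta(P_k,P)=O(k^{-1/2})$, then $\|\iota_{P_k}-\iota_P\|_\infty\to0$ by \eqref{eq:lip}, and $|v_k-P\iota_{P_k}^2|\le C\lambda^{-1}\Delta(P_k,P)\to0$. Thus $v_k\to v$. This proves (i).

\emph{Step 5: lower bounds.} We use Theorems~25.20 and~25.21 of \citet{vdv1998}. They apply when the tangent set is a linear space and the functional has an efficient influence function, of variance $v$. The first gives (iii). The second states that
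\begin{equation}
\label{eq:lam}
  \sup_J\,\liminf_{k\to\infty}\,\max_{s\in J}\ \expec_{P_{k,s}}w\bigl(\sqrt{k}\,|T_k-\psi(P_{k,s})|\bigr)\ge\expec\,w(\sqrt{v}\,|N|),
\end{equation}
where $J$ ranges over the finite subsets of $\cT$ and $P_{k,s}$ is the point at $\eps=k^{-1/2}$ of a path with score $s$. The hypotheses hold by Theorem~\ref{thm:tangent} and Proposition~\ref{prop:bound}. Since $d_H(P_{k,s},P)=O(k^{-1/2})$, the inequality in (ii) follows.

By (i) with $Q_k=P_k$, the upper limit of the risk of $\hat\psi_k$ along any sequence $P_k\in\cM$ with $\Delta(P_k,P)\to0$ is at most $\expec\,w(\sqrt{v}|N|)$. This gives equality in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doa}]
The number $K_n$ of exceedances satisfies $K_n/k_n\to1$ in probability. Given $K_n$, the exceedances are independent with law $\law\{\alpha_n(Y)\mid\alpha_n(Y)\in O\}$. Apply Theorem~\ref{thm:main}(i) conditionally on $K_n$, with $P_k=P$.
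\end{proof}

\subsection*{Proofs for Sections~\ref{sec:margins} and~\ref{sec:lin}}

Let $n\in\fn$ be an affine field. The identity $PD_nf=0$ extends to all bounded smooth $f$ with bounded $D_nf$ and closed support contained in $O$. To see this, multiply $f$ on each face by $\chi(x/M)$, where $\chi$ is smooth, compactly supported and equal to one near the origin. As $M\to\infty$, the functions $D_n\{\chi(x/M)\}$ tend to zero boundedly.

\begin{proof}[Proof of Proposition~\ref{prop:margins}]
(i) Let $n\in\fn$ and take $f(x)=\int_{-\infty}^{x_j}\phi$ with $\phi\in C_c^\infty(0,\infty)$. Then $P[n_j(x_j)\phi(x_j)]=0$. The law of $x_j$ given $x_j>0$ is univariate GP, so the affine function $n_j$ vanishes. Hence $\fn=\{0\}$.

By \eqref{eq:bracket}, the map $h\mapsto h-[\theta,h]$ leaves the coefficients $B_j$ unchanged. By Theorem~\ref{thm:info}(ii), it is a bijection of $\fm$. Now \eqref{eq:vgamma} follows from \eqref{eq:formula} and \eqref{eq:dual}.

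On fields acting in coordinate $j$, the map $\ad$ has eigenvalues $-\gamma_j$ and $0$, the latter with eigenvector $\sigma_j+\gamma_jx_j$. If $\gamma_j\le-1/2$, then $h_j$ is a multiple of $\sigma_j+\gamma_jx_j$ for every $h\in\fm$. The derivative of $\sigma_j/\gamma_j$ thus vanishes on $\fm$, and \eqref{eq:dual} gives variance zero.

(ii) Only the lower bounds need proof. Let $P_\eps$ be a path from Theorem~\ref{thm:tangent}, and let $\eta^\eps$ be the vector of endpoints for $\theta+\eps h$. The set $\{x\ge\eta^\eps\}$ is invariant under the flow of $\theta+\eps h$. It therefore suffices to show that $P_\eps(x_j<\eta_j^\eps)=o(\eps^2)$ when $\gamma_j>0$. Conditioning $P_\eps$ on $\{x\ge\eta^\eps\}$ then yields a path in the smaller family with the same score.

Uniformly in $A$, we have $|P_\eps(A)^{1/2}-P(A)^{1/2}|\le|\eps|\,P[s^2;A]^{1/2}+o(\eps)$. So for any sets $A_\eps$,
\begin{equation}
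\label{eq:small}
  P_\eps(A_\eps)=o(\eps^2)\iff P(A_\eps)=o(\eps^2).
\end{equation}
In particular, $P_\eps(x_j<\eta_j)=o(\eps^2)$. Fix the sign of $\eps$. Since $\eta_j^\eps$ is a fractional linear function of $\eps$, either $\eta_j^\eps\le\eta_j$ and we are done, or $\eta^\eps_j-\eta_j\sim a|\eps|$ with $a>0$. In the second case, the flow triples the distance from $x_j$ to $\eta_j^\eps$ in a bounded time. It then maps $\{x_j<\eta_j+a|\eps|/2\}$ into $\{x_j<\eta_j\}$. By \eqref{eq:stable} and \eqref{eq:small}, the former set has probability $o(\eps^2)$ under $P_\eps$ and under $P$. Replacing $\eps$ by $4\eps$ gives $P(x_j<\eta_j+2a|\eps|)=o(\eps^2)$. A last application of \eqref{eq:small} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Use the coordinates $x=A^{-1}(y-y_0)$, and put $x_0=1$ and $\gamma_0=0$. Then $Dx_i=\gamma_ix_i$ for $i=0,\ldots,d$. By \eqref{eq:stable}, each $x_i$ with $i\ge1$ is unbounded under $P$. The map $\ad$ has real eigenvalues: the field $x_j\partial_i$ is an eigenvector with eigenvalue $\gamma_j-\gamma_i$.

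Suppose that $\fn\ne\{0\}$. Being invariant, $\fn$ contains an eigenvector $n$, with eigenvalue $\omega$, say. Then $D(D_nx_i)=(\gamma_i+\omega)D_nx_i$. As the $\gamma_j$ are distinct, $D_nx_i$ is a multiple of a single $x_j$. Let $\phi$ be smooth and bounded, zero on $(-\infty,M]$, with $\phi'>0$ on $(M,\infty)$ and $t\phi'(t)$ bounded. We take $M$ so large that the test functions below have support in $O$.

If $\omega=0$, then $D_nx_i=a_ix_i$. The test functions $\phi(\pm x_i)$ give $a_i=0$ for all $i$, a contradiction.

If $\omega\ne0$, then $D_n$ is nilpotent on affine functions. So there are $i\ge1$ and $j\ne i$ with $D_nx_i=ax_j$, $a\ne0$, and $D_nx_j=0$. Let $l$ be one of $\pm x_i$ and $\pm(x_i+x_j)$, and take $f=\phi(l)\,x_j/(1+x_j^2)$. Then $D_nf=\pm a\,\phi'(l)\,x_j^2/(1+x_j^2)$ has constant sign. Hence $l\le M$ almost surely on $\{x_j\ne0\}$. If $j=0$, this makes $x_i$ bounded. If $j\ge1$, it gives $|x_j|\le2M$ almost surely. Both are impossible, so $\fn=\{0\}$.

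Simple eigenvalues and their eigenspaces depend smoothly on the matrix, so Theorem~\ref{thm:main} and the delta method apply. If $\gamma_j-\gamma_i\ge1/2$, the coefficient of $x_j\partial_i$ vanishes on $\fm$ by Theorem~\ref{thm:info}(ii). Its efficient variance is then zero by \eqref{eq:dual}.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:extra}}

\begin{proof}[Proof of Corollary~\ref{cor:extra}]
Represent affine fields by $(d+1)\times(d+1)$ matrices with zero last row. Then $\fg$ is closed under multiplication, $\varphi_t=e^{t\theta}$, and $h^t=e^{-t\theta}he^{t\theta}$. The matrix $\beta_t(h)=e^{-t(\theta+h)}e^{t\theta}$ lies in $\id+\fg$ and satisfies $\partial_t\beta_t=-\beta_th^t$. By Gronwall's inequality,
\[
  \beta_{t_k}(h)=\id-\int_0^{t_k}h^t\,\diff t+O(m_k^2|h|^2),\qquad h\in L,\quad m_k|h|\le1 .
\]
Also $m_k\to\infty$, because $\theta^t=\theta$.

Let $P'\in\cM$ have generator $\theta'$ and satisfy $d_H(P',P)\le C/\sqrt{k}$. Then $|\theta'-\theta|$ and the total variation distance between $P'$ and $P$ are $O(k^{-1/2})$. By \eqref{eq:stable}, $P'(A_k)=e^{-t_k}P'\{\beta_{t_k}(\theta'-\theta)A\}$. Therefore, uniformly in such $P'$,
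\begin{equation}
\label{eq:logp}
  \log P'(A_k)=\log P(A_k)-m_k\langle c,\theta'-\theta\rangle+o(m_k/\sqrt{k}).
\end{equation}
Similarly, $\hat p_k=e^{-t_k}\PP_k\{\beta_{t_k}(\hat\theta_k-\theta)A\}$. The images of $A$ under invertible affine maps form a Vapnik--Chervonenkis class, on which $\PP_k-P$ is uniformly $O_p(k^{-1/2})$. So \eqref{eq:logp} holds in probability with $\hat p_k$ and $\hat\theta_k$ in place of $P'(A_k)$ and $\theta'$. Subtracting the two expansions and applying Theorem~\ref{thm:main}(i) gives the limit law.

For the lower bound, apply \eqref{eq:lam} to the estimator $\langle c,\theta\rangle-\{T_k-\log P(A_k)\}/m_k$ of $\langle c,\theta'\rangle$, and use \eqref{eq:logp} and the uniform continuity of $w$.
\end{proof}

\end{document}
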